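# A short proof of the Ando–French discrete torsion theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ando and French proved that changing an equivariant $BU\langle 6\rangle$-structure by a class in $H^3(BG;\mathbb Z)$ multiplies the terms of the supersingular orbifold sigma genus by an alternating bilinear phase. We prove this for all finite groups without computing any cohomology group: one relation $xy=\varepsilon yx$ in a central extension gives both the bilinearity and the value of the phase. Separately, we prove directly that the basic phase is a Weil pairing, and hence a primitive root of unity.

## 1. The theorem

We recall the definitions of [AF]. Let $C$ be the universal deformation of a supersingular elliptic curve over a perfect field of characteristic $p$. Let $E$ be the associated elliptic spectrum. The sigma orientation of [AHS1] is a map of ring spectra $\sigma\colon MU\langle 6\rangle\to E$. It gives a Thom class $U(\ell)$ for each $BU\langle 6\rangle$-structure $\ell$ on a virtual bundle.

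Let $\iota\colon K(\mathbb Z,3)\to BU\langle 6\rangle$ be the fibre of $BU\langle 6\rangle\to BSU$. For a space $Z$ and $u\in H^3(Z;\mathbb Z)$, the map $\iota u$ is a structure on the zero bundle. Write
$$w(u)=U(\iota u)\in E^0(Z).$$
This is natural in $Z$, and $w(0)=1$. Structures are added by Whitney sum.

**The equivariant genus.** Let a finite group $G$ act on a closed manifold $M$ with equivariant complex tangent bundle $T$. Let $V$ be a complex $G$-vector bundle on $M$. Write $\pi\colon M_G\to BG$ for the Borel construction, and let $\ell$ be a $BU\langle 6\rangle$-structure on $V_G-T_G$. The Pontrjagin–Thom map and the zero section give
$$\tau\colon \Sigma^\infty BG_+\to (M_G)^{-T_G}\to (M_G)^{V_G-T_G}.$$
Both maps are fibrewise over $BG$, so $\tau^*$ is $E^*(BG)$-linear. The equivariant sigma genus is $\sigma_G(\ell)=\tau^*U(\ell)\in E^*(BG)$.

**The orbifold genus.** Let $G_2$ be the set of commuting pairs of elements of $p$-power order. Choose a power $n$ of $p$ that kills all elements of $p$-power order, and put $A=(\mathbb Z/n)^2$. A pair $(g,h)\in G_2$ is the same as a homomorphism
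$$\alpha\colon A\to G,\qquad \alpha(a,b)=g^ah^b.$$

Let $D_n$ be the image of $E^0(BA)$ in the ring obtained by inverting the Euler classes of the nontrivial characters of $A$. Let $D=\operatorname{colim}D_n$, and let $q\colon E^*(BA)\to D\otimes_{E^0}E^*$ be the canonical ring map. The character map of [HKR] is the ring map $\Xi_{g,h}=q\circ\alpha^*$. It does not depend on $n$, because the homomorphism $\alpha$ for $pn$ factors through the one for $n$.

The orbifold sigma genus and the phase attached to $u\in H^3(BG;\mathbb Z)$ are
$$\sigma_{\rm orb}(\ell)=\sum_{(g,h)\in G_2}\Xi_{g,h}\,\sigma_G(\ell),\qquad \delta(g,h)=\Xi_{g,h}\,w(u).$$

**The basic phase.** Let $\mathbb T\subset\mathbb C^\times$ be the circle group and let $\omega=e^{2\pi i/n}$. For a finite group $H$, the exponential sequence identifies $H^3(BH;\mathbb Z)$ naturally with $H^2(H;\mathbb T)$. Let $\eta\in H^3(BA;\mathbb Z)$ be the class of the bilinear cocycle
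$$\big((a,b),(a',b')\big)\mapsto\omega^{ab'},$$
and put $\zeta=q(w(\eta))\in D$.

**Theorem A (Ando–French).** *Let $u\in H^3(BG;\mathbb Z)$ be represented by a normalised cocycle $c\colon G\times G\to\mathbb T$.*

*(a) For every $(g,h)\in G_2$ we have $\Xi_{g,h}\,\sigma_G(\ell+\iota\pi^*u)=\delta(g,h)\,\Xi_{g,h}\,\sigma_G(\ell)$. Hence*
$$\sigma_{\rm orb}(\ell+\iota\pi^*u)=\sum_{(g,h)\in G_2}\delta(g,h)\,\Xi_{g,h}\,\sigma_G(\ell).$$

*(b) We have $\zeta^n=1$ and $\delta(g,h)=\zeta^{k}$, where $k\in\mathbb Z/n$ is defined by $c(g,h)/c(h,g)=\omega^k$.*

*(c) The map $\delta\colon G_2\to D^\times$ is alternating and bilinear. That is, whenever the pairs involved lie in $G_2$,*
$$\delta(g,g)=1,\qquad \delta(h,g)=\delta(g,h)^{-1},$$
$$\delta(gg',h)=\delta(g,h)\,\delta(g',h),\qquad \delta(g,hh')=\delta(g,h)\,\delta(g,h').$$

This is the main theorem of [AF] (Theorems 1.6 and 9.1), together with the properties of $\delta$ proved there in Lemma 8.2 and §10. Their Theorem 1.5, on analytic genera for cyclic groups, is logically independent and is not treated here.

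## 2. Earlier work and what is new

The phases $c(g,h)/c(h,g)$ are Vafa's discrete torsion [V], which Sharpe [Sh] derived from $B$-fields. The only proof of Theorem A that I know is the one in [AF]. Later treatments of discrete torsion, such as [LS] and [BT], insert the phases by definition and do not derive them from an orientation.

Apart from a separate argument for abelian groups, the proof in [AF] has three parts.

1. Multiplicativity of Thom classes gives (a).
2. An explicit isomorphism $H^3(BA;\mathbb Z)\cong\mathbb Z/n$ is constructed and evaluated on $\alpha^*u$. This uses a Bockstein sequence, two universal coefficient sequences, right exactness of $\operatorname{Ext}^1$, the group $H_2(BA)$, and an explicit cycle generating it.
3. Bilinearity is checked by combining three instances of the cocycle identity. A similar calculation appears in [R, Lemma 3.8].

Part 3 can be shortened by the classical description of $c(g,h)/c(h,g)$ as a commutator; see for example [Dij]. Part 2 can be replaced by quoting the classification of $H^2(A;\mathbb T)$ by alternating pairings, but that only moves the computation into a citation.

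**The new proof** keeps part 1 and removes part 2. There is no need to know the group $H^3(BA;\mathbb Z)$, or that $\eta$ generates it. The commutation relation that proves bilinearity also writes $\alpha^*u$ as a multiple of $\eta$, in the single line (3) below. Central extensions and the reordering of monomials are classical tools, going back to Schur and Weyl. The contribution is to observe that they suffice. Section 3 is the entire proof and uses only the definitions above.

Section 4 proves the supplementary statement that $\zeta$ is a Weil pairing. For this, [AF, Lemma 8.6] gives no proof and refers to the argument of Ando and Strickland [AS]; see also [P] and [CHY, §7]. Our proof uses a virtual bundle from [AS] but goes straight to the textbook definition of the Weil pairing. It needs no Morava $K$-theory computations and no theory of biextensions. Theorem A does not depend on it.

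## 3. Proof of Theorem A

**Thom classes.** The product on $MU\langle 6\rangle$ comes from Whitney sum, and $\sigma$ is a ring map. So $U(\ell+\ell')=U(\ell)U(\ell')$. In particular,
$$w(u+u')=w(u)\,w(u'),\qquad U(\ell+\iota\pi^*u)=\pi^*w(u)\cdot U(\ell).\tag{1}$$
Apply the $E^*(BG)$-linear map $\tau^*$, and then the ring map $\Xi_{g,h}$, to the second equation. This gives (a).

**Commutators.** Let $\widetilde G=\mathbb T\times G$ be the central extension with product $(z,g)(z',g')=(zz'c(g,g'),gg')$. If $x,y\in\widetilde G$ are any lifts of commuting elements $g,h$, then
$$xy=\varepsilon(g,h)\,yx,\qquad\text{where }\ \varepsilon(g,h)=c(g,h)/c(h,g).\tag{2}$$
Thus conjugation by $x$ multiplies $y$ by $\varepsilon(g,h)$. Conjugating twice gives $\varepsilon(gg',h)=\varepsilon(g,h)\varepsilon(g',h)$. Clearly $\varepsilon(g,g)=1$ and $\varepsilon(h,g)=\varepsilon(g,h)^{-1}$, so $\varepsilon$ is alternating and bilinear.

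**Reordering.** Now let $(g,h)\in G_2$. Since $g^n=1$, we have $\varepsilon(g,h)=\omega^k$ for a unique $k\in\mathbb Z/n$. The elements $x^n$ and $y^n$ lie in $\mathbb T$, where we can take $n$th roots. So we may rescale the lifts to have $x^n=y^n=1$. Then $s(a,b)=y^bx^a$ is a well-defined function $A\to\widetilde G$ lifting $\alpha$, and (2) gives
$$s(a,b)\,s(a',b')=y^bx^ay^{b'}x^{a'}=\omega^{kab'}\,s(a+a',b+b').\tag{3}$$
If we write $s=(f,\alpha)$ with $f\colon A\to\mathbb T$, equation (3) says that $\omega^{kab'}$ is $\alpha^*c$ times the coboundary of $f$. Hence $\alpha^*u=k\eta$. By (1),
$$\delta(g,h)=q\big(w(\alpha^*u)\big)=q\big(w(k\eta)\big)=\zeta^k,$$
and $\zeta^n=1$ because $n\eta=0$. This proves (b).

Finally, $\delta$ is the composite of $\varepsilon$ with the homomorphism $\omega^k\mapsto\zeta^k$. This proves (c). ∎

The proof applies unchanged to any map of ring spectra $MU\langle 6\rangle\to E$, and the identities already hold in $E^*(BA)$, before $q$ is applied.

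## 4. Complement: the basic phase is the Weil pairing

Theorem A by itself does not exclude $\zeta=1$. To identify $\zeta$ we need the elliptic curve.

Embed $A$ in $\mathbb T^2$ by $(a,b)\mapsto(\omega^a,\omega^b)$, and regard $(X,Y)=(B\mathbb T^2,BA)$ as a CW pair. Let $L_1,L_2$ be the tautological line bundles on $X$. The ring map $E^0(X)\to E^0(Y)\to D_n$ is a point $(P,Q)$ of the formal group $\widehat C^{\,2}$, with $nP=nQ=0$.

**Theorem B.** *We have $\zeta=e_n(P,Q)^{\pm1}$, where $e_n$ is the Weil pairing and the sign depends only on conventions. In particular, $\zeta$ is a primitive $n$th root of unity.*

### Standard inputs

**(I) Level structures** [Dr, St, AHS2]. The ring $D_n$ is Drinfeld's ring of level structures. It is a complete local domain of characteristic zero, finite and flat over $E^0$, and it embeds in $D$.

**(II) Connective $K$-theory.** The spaces $BSU$ and $BU\langle 6\rangle$ represent $ku^4$ and $ku^6$. The map between them is multiplication by the Bott class $v$. The ring map $\rho\colon ku\to H\mathbb Z$ is $\pm c_2$ on $ku^4$. With a suitable sign for $v$, line bundles have Euler classes $\chi(L)\in ku^2$ satisfying
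$$v\chi(L)=1-L,\qquad \rho\chi(L)=c_1(L),\qquad \chi(LL')=\chi(L)+\chi(L')-v\chi(L)\chi(L').$$

**(III) The definition of $\sigma$** [AHS1, §2]. A character $\lambda$ of $\mathbb T^m$ gives a line bundle on $B\mathbb T^m$ and a homomorphism $\lambda\colon C^m\to C$. Let $\mathcal I$ be the ideal sheaf of the zero section of $C$. On $B\mathbb T^3$, write $\prod_{i=1}^3(1-L_i)=\sum m_\lambda\lambda$. By the theorem of the cube, $\bigotimes(\lambda^*\mathcal I)^{m_\lambda}$ has a unique trivialisation on $C^3$ equal to $1$ along the zero section. Its restriction to $\widehat C^{\,3}$ is the Thom class $U\big(\chi(L_1)\chi(L_2)\chi(L_3)\big)$.

**(IV) The Weil pairing** [Si, III.8]. Over an algebraically closed field of characteristic zero, let $\phi$ be a function with divisor $[n]^*\mathfrak d$, where $\mathfrak d$ is linearly equivalent to $(P)-(0)$. Then
$$e_n(Q,P)=\phi(z+Q)/\phi(z).$$
The choice of $\mathfrak d$ is immaterial, since changing it multiplies $\phi$ by a function of $nz$. The pairing is bilinear, alternating and nondegenerate.

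### Proof of Theorem B

Put
$$\xi=\sum_{j=1}^{n-1}\chi(L_1)\chi(L_2)\big(\chi(L_2^j)-\chi(L_1^j)\big)\in ku^6(X).$$
By (II), $\chi(L^n)=n\chi(L)-v\sum_{j=1}^{n-1}\chi(L)\chi(L^j)$. Therefore
$$v\xi=\chi(L_1^n)\chi(L_2)-\chi(L_1)\chi(L_2^n).\tag{4}$$
So $\xi$ is a $BU\langle 6\rangle$-structure on
$$W=v^3\xi=L_1-L_2-L_1^n+L_2^n+L_1^nL_2-L_1L_2^n.$$
Up to conventions, this bundle and the statement of Step 1 are due to [AS], as is the idea of comparing $BA$ with $B\mathbb T^2$.

**Step 1: $\xi|_Y=\pm\iota\eta$.** Since $L_i^n$ is trivial on $Y$, the class $\chi(L_i^n)$ lifts to some $\bar\chi_i\in ku^2(X,Y)$. Put
$$\theta=\bar\chi_1\,\chi(L_2)-\chi(L_1)\,\bar\chi_2\in ku^4(X,Y).$$
By (4), $\theta$ is a map $(X,Y)\to(BSU,*)$ that is homotopic on $X$ to $v\xi$. Lifting the homotopy makes $\xi$ a map of pairs $(X,Y)\to(BU\langle 6\rangle,K(\mathbb Z,3))$ over $\theta$. Thus $\xi|_Y=\iota u_0$ for a class $u_0\in H^3(Y;\mathbb Z)$. The fundamental class of $K(\mathbb Z,3)$ transgresses to $\pm c_2$, so
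$$\partial u_0=\pm\rho(\theta)\in H^4(X,Y;\mathbb Z).$$

Choose integral cocycles $x_i$ on $X$ representing $c_1(L_i)$. On $Y$, this class is the Bockstein of the $i$th coordinate $A\to\mathbb Z/n$. So there are integral $1$-cochains $a_i$ on $X$ which, on $Y$, satisfy $da_i=nx_i$ and represent the coordinates modulo $n$.

Since $H^1(Y;\mathbb Z)=0$, the class $nc_1(L_i)$ has only one lift to $H^2(X,Y;\mathbb Z)$. Hence $\rho(\bar\chi_i)=[nx_i-da_i]$, and $\rho(\theta)$ is represented by
$$(nx_1-da_1)\,x_2-x_1\,(nx_2-da_2)=d(x_1a_2-a_1x_2).$$
On $Y$ we have $x_1a_2-a_1x_2=\frac1n\,d(a_1a_2)$. This represents the Bockstein of the cup product of the two coordinates, which is $\eta$. So $\rho(\theta)=\partial\eta$. Since $H^3(X;\mathbb Z)=0$, the map $\partial$ is injective, and $u_0=\pm\eta$.

**Step 2: the Thom class of $\xi$ as a rational function.** The ring $E^0$ is local, so $C$ has a Weierstrass equation. Let $t=-x/y$ be its usual parameter at the origin. As a rational section of $\mathcal I$, it has divisor
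$$\Delta=\operatorname{div}(t)-(0),$$
whose support misses the zero section. For a virtual character $W'=\sum m_\lambda\lambda$, put $\Delta(W')=\sum m_\lambda\lambda^*\Delta$.

The coordinate $t$ defines a complex orientation of $E$, with Thom classes $U_t$. For $\ell\in ku^6(Z)$, define $r(\ell)\in E^0(Z)^\times$ by $U(\ell)=r(\ell)\,U_t$. Then $r$ is natural, takes sums to products, and satisfies $r(\iota u)=w(u)$.

In the situation of (III), $U_t$ is $\bigotimes(\lambda^*t)^{m_\lambda}$. So $r\big(\chi(L_1)\chi(L_2)\chi(L_3)\big)$ is the expansion of a rational function on $C^3$ with divisor $-\Delta\big(\prod(1-L_i)\big)$. This function is a unit near the zero section, so it can be pulled back along any homomorphism $C^2\to C^3$.

The class $\xi$ is a signed sum of triple products of Euler classes. Hence $r(\xi)$ is the expansion of a rational function $R$ on $C^2$, a unit near the zero section, with
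$$\operatorname{div}R=-\Delta(W).$$
Also $R(z,0)=1$, because $\xi$ vanishes when $L_2$ is trivial. The points $P$ and $Q$ reduce to the origin modulo the maximal ideal of $D_n$. So $R$ is a unit at $(P,0)$ and $(P,Q)$, and its values there are given by its expansion. Step 1 now gives
$$R(P,Q)=q\big(r(\xi)|_Y\big)=\zeta^{\pm1}.\tag{5}$$

**Step 3: evaluation.** Work over an algebraic closure of the fraction field of $D_n$, and restrict $\Delta(W)$ to $\{P\}\times C$.

- The terms $L_1$ and $L_1^n$ contribute nothing, because $P$ and $0$ lie outside the support of $\Delta$.
- The terms $-L_2$ and $L_1^nL_2$ cancel, because $nP=0$.

Let $\Delta_P$ be the pullback of $\Delta$ by $z\mapsto z+P$. The two remaining terms give
$$\operatorname{div}R(P,\cdot)=[n]^*(\Delta_P-\Delta).$$
Since $\Delta\sim-(0)$, we have $\Delta_P-\Delta\sim(0)-(-P)\sim(P)-(0)$. By (IV) and (5),
$$e_n(Q,P)=R(P,Q)/R(P,0)=\zeta^{\pm1}.$$

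Finally, $t(iP+jQ)$ is the image in $D_n$ of the Euler class of $L_1^iL_2^j$. Unless $i\equiv j\equiv0\pmod n$, this is one of the classes inverted in the definition of $D_n$, so it is nonzero. Thus $P,Q$ form a basis of $C[n]$, and $e_n(P,Q)$ is primitive by nondegeneracy. ∎

Consequently $k\mapsto\zeta^k$ is an isomorphism from $\mathbb Z/n$ to the $n$th roots of unity in $D$. If $c=\omega^{\tilde u}$ for a $\mathbb Z/n$-valued cocycle $\tilde u$, then under this isomorphism Theorem A(b) reads
$$\delta(g,h)=\tilde u(g,h)-\tilde u(h,g).$$
This is the formula announced in the introduction of [AF].
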